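\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
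\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hdim}{\operatorname{hdim}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{subsection}

\title[Hausdorff dimensions of finitely generated linear groups]{Hausdorff dimensions of finitely generated linear pro-$p$ groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hausdorff dimension is a basic measure for the size of a closed subgroup of a profinite group. Shalev asked whether it can be irrational for a finitely generated subgroup. For groups acting on rooted trees, this was answered by Ab\'ert and Vir\'ag. In this paper, we answer the question for linear groups. We show that the dimensions of finitely generated closed subgroups of $\SL_{15}(\Fp\ps{t})$ fill an interval, and that every number in $[0,1-10/\sqrt d]$ occurs in $\SL_d(\Fq\ps{t})$. The proofs use a percolation formula for ranks in modular group algebras, as well as Galois actions of finite $p$-groups on $\Fp\ps{t}$. As an application, we obtain a finitely generated $\Fp\ps{t}$-analytic pro-$p$ group whose finitely generated Hausdorff spectrum is uncountable for each of the five standard filtrations.
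\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $G$ be an infinite profinite group, and let $G_1\supseteq G_2\supseteq\dots$ be open normal subgroups with trivial intersection. Such a filtration defines a metric on $G$, and hence a Hausdorff dimension for subsets of $G$. By work of Abercrombie \cite{Ab} and of Barnea and Shalev \cite{BS}, the dimension of a closed subgroup $H$ is
\begin{equation}\label{eq:hdim}
\hdim_G(H)=\liminf_{n\to\infty}\frac{\log|HG_n/G_n|}{\log|G/G_n|}.
\end{equation}
The set of all these numbers is the \emph{Hausdorff spectrum} of $G$. If only finitely generated\footnote{For profinite groups, generation is always meant in the topological sense.} closed subgroups are allowed, one obtains the \emph{finitely generated spectrum}.

For $p$-adic analytic pro-$p$ groups with the filtration by $p$-power subgroups, the picture is complete. Here $\hdim_G(H)=\dim(H)/\dim(G)$ by \cite{BS}, so the spectrum is a finite set of rational numbers.

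\medskip

Linear groups in characteristic $p$ behave differently. We always equip $\SL_d(\Fq\ps{t})$ with its filtration by congruence subgroups. Barnea and Shalev \cite{BS} showed that the spectrum of $\SL_d(\Fp\ps{t})$ contains an interval of length greater than $1/2$, and that it equals $[0,2/3]\cup\{1\}$ for $d=2$ and odd $p$. Other $\Fp\ps{t}$-analytic groups were treated by Gonz\'alez-S\'anchez and Zozaya \cite{GZ}.

These intervals come from additive subgroups of $\Fp\ps{t}$ that are spanned by a set of monomials of prescribed density, and the resulting groups are in general not finitely generated. The familiar finitely generated subgroups have rational dimension. For instance, analytic subgroups satisfy the same formula as in the $p$-adic case \cite{FGG}. Moreover, by Pink's theorem \cite{Pi}, a compact Zariski dense subgroup of an absolutely simple group is essentially open in a group over a closed subfield.

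\medskip

Shalev \cite{Sh} asked whether a finitely generated closed subgroup of a pro-$p$ group can have irrational dimension. Ab\'ert and Vir\'ag \cite{AV} proved by probabilistic methods that in the group of $p$-adic automorphisms of the rooted $p$-ary tree, finitely generated subgroups have every dimension in $[0,1]$. Explicit examples with transcendental dimension were given by Siegenthaler \cite{Si}. The ambient group in these results is neither linear nor finitely generated. For a family of finitely generated pro-$p$ groups, de las Heras and Thillaisundaram \cite{HT} found finitely generated spectra that consist of infinitely many rational numbers. They regarded this as evidence that such a spectrum is never uncountable.

To our knowledge, the question has remained open for the groups $\SL_d(\Fp\ps{t})$ of \cite{BS}, and for compact $\Fp\ps{t}$-analytic groups in general. The purpose of this paper is to answer it.

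\subsection{Finitely generated spectra of special linear groups}

Throughout, $p$ is an arbitrary prime and $q$ is a power of $p$.

\begin{maintheorem}\label{main:interval} (see Theorem \ref{thm:SL15})\\
There is an interval of positive length all of whose elements are Hausdorff dimensions of solvable $9$-generated closed pro-$p$ subgroups of $\SL_{15}(\Fp\ps{t})$.
\end{maintheorem}

Two generators suffice if one allows larger matrices (see Example \ref{ex:two}), and an explicit transcendental dimension is given in Example \ref{ex:liouville}. As the size of the matrices grows, every number below $1$ eventually occurs.

\begin{maintheorem}\label{main:large} (see Theorem \ref{thm:large})\\
For every $d\geq100$, the finitely generated spectrum of $\SL_d(\Fq\ps{t})$ contains the interval $[0,\,1-10/\sqrt d\,]$.
\end{maintheorem}

For all subgroups that we construct, the lower limit in \eqref{eq:hdim} is a limit. This allows us to pass to the five \emph{standard filtrations} of a finitely generated pro-$p$ group: the $p$-power series, the iterated $p$-power series, the lower $p$-series, the Frattini series, and the dimension subgroup series.

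\begin{maintheorem}\label{main:standard} (see Corollary \ref{cor:standard})\\
The first congruence subgroup of $\SL_{15}(\Fp\ps{t})$ is a finitely generated pro-$p$ group. For each standard filtration, its finitely generated spectrum contains an interval of positive length.
\end{maintheorem}

\subsection{Ranks and Galois actions}

The irrational part of our dimensions sits in the centre of a triangular group. It is the density of an additive subgroup
\[ A_1\Fp\ps{t}+\dots+A_v\Fp\ps{t}, \]
where each $A_j$ is an $\Fp$-linear combination of ring automorphisms of $\Fp\ps{t}$. We compare this density with a rank in modular group algebras.

Let $F$ be a free group of finite rank, and let $A=(A_1,\dots,A_v)\in\Fp[F]^v$. For a tower $\cQ=(Q_k)_k$ of finite $p$-quotients of $F$, we put
\[ \rk_\cQ(A)=\lim_{k\to\infty}\frac{1}{|Q_k|}\dim_{\Fp}\sum_{j}A_j\Fp[Q_k]. \]

\begin{maintheorem}\label{main:action} (see Theorem \ref{thm:action})\\
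For every $A$ and $\cQ$, there is an action of $F$ on $\Fp\ps{t}$ by ring automorphisms for which $\sum_jA_j\Fp\ps{t}$ has density $\rk_\cQ(A)$.
\end{maintheorem}

The construction of the action follows the proofs by Camina \cite{Ca} and Fesenko \cite{Fe} that every countably based pro-$p$ group embeds into the Nottingham group. What we add is the control of the density.

\medskip

The number $\rk_\cQ(A)$ is a modular counterpart of an $\ell^2$-Betti number. In characteristic zero, lamplighter groups have been the source of unexpected values since the work of Grigorchuk and \.Zuk \cite{GrZ} and of Dicks and Schick \cite{DS}. Their relation to percolation was developed in \cite{LNW}. Austin \cite{Au} obtained uncountably many values by varying the group while keeping the operator fixed, and all non-negative real numbers were realized in \cite{Gr} and \cite{PSZ}. Grabowski and Schick \cite{GS} found irrational values over finite fields of odd characteristic.

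We use the same general strategy. However, those constructions rely on idempotents in the group algebra of the lamps, and the $\Fp$-algebra of a finite $p$-group has no non-trivial idempotents. Further, the relations that can be imposed are restricted by the pro-$p$ topology. We therefore work with images of nilpotent elements, and with relations that are indexed by a $p$-adically discrete subset of $\ZZ^2$.

\begin{maintheorem}\label{main:rank} (see Theorem \ref{thm:rank-interval})\\
Let $F$ be free on $s,u_1,u_2,u_3,h_1,h_2,b$, and let
\begin{equation}\label{eq:A}
A=\bigl((1-sh_1)(u_1-1),\ (1-sh_2)(u_2-1),\ (1-b)(u_3-1)\bigr).
\end{equation}
As $\cQ$ varies, the numbers $\rk_\cQ(A)$ cover an interval of positive length.
\end{maintheorem}

\begin{Remark}
We do not determine the whole finitely generated spectrum of $\SL_d(\Fq\ps{t})$, nor the least $d$ for which it contains an irrational number.
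\end{Remark}

\subsection{Outline of the paper}

In Section \ref{S:ranks}, we collect the properties of ranks that we need, compute the rank of \eqref{eq:A} for a family of towers, and prove Theorem \ref{main:rank}. Section \ref{S:actions} treats actions of finite $p$-groups on $\Fp\ps{t}$ and their limits, and it contains Theorem \ref{main:action}. Linear groups enter in Section \ref{S:linear}, where the two results are combined to give Theorem \ref{main:interval}. In Section \ref{S:spectra}, we deduce Theorems \ref{main:large} and \ref{main:standard}, and we finish with two examples.

\section{Ranks in towers of finite \texorpdfstring{$p$}{p}-groups}\label{S:ranks}

All modules are left modules, and all dimensions of vector spaces are taken over $\Fp$. We write $C_n$ for the cyclic group of order $n$, and $\NN=\{0,1,2,\dots\}$.

\subsection{Definition and properties of ranks}\label{SS:rank-def}

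Let $F$ be a free group of finite rank, and fix $A=(A_1,\dots,A_v)\in\Fp[F]^v$.

\begin{Definition}
For a finite $\Fp[F]$-module $M$, we set
\[ AM:=A_1M+\dots+A_vM\quad\text{and}\quad r(M):=\dim(AM). \]
For a finite quotient $Q$ of $F$, we set $\rk_Q(A):=r(\Fp[Q])/|Q|\in[0,1]$.
\end{Definition}

The function $r$ is additive on direct sums. The following inequalities are standard; compare the monotonicity of mod $p$ Betti numbers in \cite{BLLS}.

\begin{Lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] If $M'$ is a submodule of $M$, then $r(M)\geq r(M')+r(M/M')$.
\item[(b)] If $F$ acts on $M$ through a finite $p$-quotient $Q$, then $r(M)\leq\rk_Q(A)\cdot\dim(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $AM\to A(M/M')$ is surjective, and its kernel contains $AM'$. This gives (a).

For (b), consider $M\otimes\Fp[Q]$ with the diagonal action. It is a free $\Fp[Q]$-module of rank $\dim(M)$. All composition factors of $\Fp[Q]$ are trivial, so it also has a filtration with $|Q|$ factors isomorphic to $M$. By (a), we get $\dim(M)\cdot r(\Fp[Q])\geq|Q|\cdot r(M)$.
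\end{proof}

\begin{Definition}
A \emph{tower} is a sequence $\cQ=(Q_k)_{k\geq1}$ of finite $p$-quotients of $F$ such that $F\to Q_k$ factors through $Q_{k+1}$ for all $k$. By Lemma \ref{lem:rank}(b), the sequence $\rk_{Q_k}(A)$ is non-decreasing. We denote its limit by $\rk_\cQ(A)$.
\end{Definition}

\subsection{A family of towers}

For the rest of this section, $F$ and $A$ are as in \eqref{eq:A}. For $e\geq0$, let
\[ c_e:=\sum_{i=0}^{e}p^{i^2}. \]
These integers are congruent to $1$ modulo $p$. They converge in $\ZZ_p$ to an element $c_\infty$, which is not in $\ZZ$ because its digits are not eventually constant.

\begin{Definition}
A subset $I\subseteq\NN\times\{c_0,c_1,\dots\}$ is \emph{admissible} if it meets each set $\NN\times\{c_e\}$ in finitely many points.
\end{Definition}

Every subset of an admissible set is admissible.

\begin{Lemma}\label{lem:admissible}
Let $I$ be admissible.
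\begin{enumerate}
\item[(a)] If $g,g'\in I$, then $g+g'\notin I$.
\item[(b)] If $g\in\NN^2$ is not in $I\cup\{0\}$, there is a power $n$ of $p$ such that $g$ is not congruent modulo $n$ to any element of $I\cup(-I)\cup\{0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows by reducing the second coordinates modulo $p$.

In (b), the second coordinate of $g$ is different from $\pm c_\infty$. Hence, modulo a suitable power of $p$, it differs from $\pm c_e$ for all large $e$. This leaves finitely many elements of $I\cup(-I)\cup\{0\}$. None of them equals $g$, so a larger power of $p$ separates them from $g$, too.
\end{proof}

For $g=(a,c)\in\ZZ^2$, we write $h^g:=h_1^ah_2^c$ and $b_g:=(h^g)^{-1}bh^g$. Given an admissible set $I$, we define
\[ \Gamma_I:=\bigl\langle h_1,h_2,b \bigm| [h_1,h_2]=1,\ b^p=1,\ [b,b_g]=1\text{ for }g\in I\bigr\rangle. \]
We fix a descending chain of normal subgroups of $p$-power index in $\Gamma_I$ that is cofinal among all such subgroups, and we denote the quotients by $\Gamma_{I,k}$. For a subgroup $S\subseteq\Gamma_I$, let $o(S)\in\NN\cup\{\infty\}$ be the limit of the orders of its images in the groups $\Gamma_{I,k}$. Equivalently, $o(S)$ is the supremum of the orders of its images in all finite $p$-quotients of $\Gamma_I$.

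\begin{Lemma}\label{lem:orders}
We have $o(\langle h_1^{-1}h_2\rangle)=\infty$ and $o(\langle b\rangle)=p$. For $0\neq g\in\NN^2$, we have
\[ o(\langle b,b_g\rangle)=\begin{cases}p^2&\text{if }g\in I,\\ \infty&\text{if }g\notin I.\end{cases} \]
\end{Lemma}

\begin{proof}
For each power $n$ of $p$, the wreath product $C_p\wr(\ZZ/n)^2$ is a quotient of $\Gamma_I$. Together with the defining relations, this proves all assertions except the one for $g\notin I$.

So let $g\notin I$, and choose $n$ as in Lemma \ref{lem:admissible}(b). Let $P$ be the group with generators $b_x$ for $x\in(\ZZ/n)^2$, and with the relations $b_x^p=1$ for all $x$, and $[b_x,b_{x'}]=1$ whenever $x-x'$ lies in the image of $I\cup(-I)$. Translation of the indices defines a semidirect product $P\rtimes(\ZZ/n)^2$, which is a quotient of $\Gamma_I$.

By the choice of $n$, killing all generators other than $b_0$ and $b_g$ gives a surjection $P\to C_p*C_p$. The kernel of $C_p*C_p\to C_p\times C_p$ is free of rank $(p-1)^2\geq1$. Therefore, $C_p*C_p$ has normal subgroups of arbitrarily large $p$-power index. Take the preimage in $P$ of such a subgroup, and intersect its finitely many translates. The result is a normal subgroup of $p$-power index in $P\rtimes(\ZZ/n)^2$. In the quotient, the order of $\langle b_0,b_g\rangle$ is at least the index that we started with.
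\end{proof}

\begin{Definition}
The tower $\cQ_I$ consists of the groups
\[ Q_k:=\bigl(C_p^3\wr C_{p^k}\bigr)\times\Gamma_{I,k}. \]
Here $s$ is mapped to a generator of $C_{p^k}$, the elements $u_1,u_2,u_3$ are mapped to a basis of one copy of $C_p^3$ in the base group, and $h_1,h_2,b$ are mapped to their classes in $\Gamma_{I,k}$.
\end{Definition}

As $C_p^3$ is abelian, the wreath product for $k$ is a quotient of the one for $k+1$. So this is indeed a tower.

\subsection{Computation of the rank}

We put
\[ \beta:=1-\frac1p,\qquad \mu:=\frac{p-1}{p^3},\qquad w(a,c):=\binom{a+c}{a}\mu^{a+c}, \]
and we define two rational numbers
\[ r_0:=1-\frac{1}{p^5(1-2\mu)}-\frac{\beta}{p^5(1-2\mu)^2},\qquad \kappa:=\frac{\beta^2}{p^5(1-2\mu)^2}. \]

\begin{Proposition}\label{prop:rank-formula}
For every admissible set $I$, we have
\[ \rk_{\cQ_I}(A)=r_0-\kappa\sum_{g\in I}w(g). \]
\end{Proposition}

\begin{proof}
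Fix $k$, and let $n=p^k$, $W=\Fp[\Gamma_{I,k}]$, and
\[ V=\Fp[Q_k]=\Fp[C_p^3\wr C_n]\otimes W. \]
We determine $\dim(V/AV)$ in three steps.

\medskip

\noindent\emph{Step 1: Decomposition of $V/AV$.}
For $l\in\{1,2,3\}$ and $i\in\ZZ/n$, let $U_{l,i}:=s^{-i}u_ls^i-1$. The group algebra of the base group is the polynomial ring in the $U_{l,i}$ modulo their $p$-th powers. Let $\omega$ run through the monomials with all exponents in $\{0,\dots,p-1\}$. Then
\[ V=\bigoplus_\omega\ \bigoplus_{i\in\ZZ/n}s^i\omega\otimes W. \]
Since $(u_l-1)s^i=s^iU_{l,i}$, the space $(u_l-1)V$ is the sum of those $s^i\omega\otimes W$ for which $U_{l,i}$ divides $\omega$. Hence, $V/AV$ is a direct sum over all $\omega$. Writing $e_i=s^i\omega$, the summand for $\omega$ is the quotient of $\bigoplus_ie_i\otimes W$ by the following relations, for all $x\in W$:
\begin{equation}\label{eq:relations}
\begin{aligned}
e_i\otimes x&=e_{i+1}\otimes h_1x&&\text{if }U_{1,i}\mid\omega,\\
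e_i\otimes x&=e_{i+1}\otimes h_2x&&\text{if }U_{2,i}\mid\omega,\\
e_i\otimes x&=e_i\otimes bx&&\text{if }U_{3,i}\mid\omega.
\end{aligned}
\end{equation}

\medskip

\noindent\emph{Step 2: Clusters.}
Consider the cycle with vertex set $\ZZ/n$. For $l=1,2$, we give the edge from $i$ to $i+1$ the label $h_l$ if $U_{l,i}\mid\omega$. We \emph{mark} the vertex $i$ if $U_{3,i}\mid\omega$. An edge is \emph{closed}, \emph{simple} or \emph{double} if it has no, one or two labels, respectively. For uniformly random $\omega$, the $3n$ events $U_{l,i}\mid\omega$ are independent, and each has probability $\beta$. In particular, an edge is closed with probability $p^{-2}$.

Removing the closed edges splits the cycle into \emph{clusters}, and the summand for $\omega$ splits accordingly. A cluster containing all $n$ vertices contributes a space of dimension at most $\dim(W)$. Every other cluster is a path $\gamma$ with vertices $0,\dots,m$, where $m\leq n-2$, together with its labels and marks.

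For such a path, choose one label on each edge, and let $h^{g_j}$ be the product of the chosen labels on the first $j$ edges. Thus $g_{j'}-g_j\in\NN^2\setminus\{0\}$ for $j<j'$. The relations for the chosen labels identify $e_j\otimes x$ with $e_0\otimes(h^{g_j})^{-1}x$. The remaining relations in \eqref{eq:relations} then say that the cluster contributes the coinvariants of $W$ under the group $S_\gamma\subseteq\Gamma_I$ generated by
\begin{itemize}
\item the elements $b_{g_j}$ for all marked vertices $j$, and
\item the element $h_1^{-1}h_2$, if $\gamma$ has a double edge.
\end{itemize}
These coinvariants have dimension $\dim(W)/|S_{\gamma,k}|$, where $S_{\gamma,k}$ is the image of $S_\gamma$ in $\Gamma_{I,k}$.

Let $P(\gamma)$ be the probability that $m$ given consecutive edges and their $m+1$ vertices carry exactly the labels and marks of $\gamma$. A cluster of type $\gamma$ also requires two closed boundary edges, so it starts at a given vertex with probability $p^{-4}P(\gamma)$. Averaging over $\omega$, we obtain
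\[ 1-\rk_{Q_k}(A)=\frac{1}{p^4}\sum_{\gamma:\ m\leq n-2}\frac{P(\gamma)}{|S_{\gamma,k}|}+\varepsilon_k,\qquad 0\leq\varepsilon_k\leq\frac1n. \]
The sum of $P(\gamma)$ over all paths without closed edges is $\sum_m(1-p^{-2})^m<\infty$. By dominated convergence,
\begin{equation}\label{eq:cluster-sum}
1-\rk_{\cQ_I}(A)=\frac1{p^4}\sum_\gamma\frac{P(\gamma)}{o(S_\gamma)}.
\end{equation}

\medskip

\noindent\emph{Step 3: Summation.}
By Lemma \ref{lem:orders}, a path contributes to \eqref{eq:cluster-sum} only if all its edges are simple, and $g_{j'}-g_j\in I$ for any two marked vertices $j<j'$. By Lemma \ref{lem:admissible}(a), it then has at most two marks. With $i\leq 2$ marks, we have $o(S_\gamma)=p^i$.

Extending a path by a simple edge with a given label and by an unmarked vertex multiplies $P(\gamma)$ by $\beta p^{-2}=\mu$. There are two choices for the label. So the sum of $P(\gamma)$ over the paths with only simple edges is
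\begin{align*}
&p^{-1}(1-2\mu)^{-1}&&\text{for those with no mark,}\\
&\beta(1-2\mu)^{-2}&&\text{for those with one mark,}\\
&p\beta^2\,w(g)\,(1-2\mu)^{-2}&&\text{for those with two marks and difference }g.
\end{align*}
In the last line, for $g=(a,c)$, the binomial coefficient in $w(g)$ counts the arrangements of labels between the two marks. The factor $p$ appears because these $a+c$ edges enclose only $a+c-1$ unmarked vertices. Inserting the three sums into \eqref{eq:cluster-sum} gives the formula.
\end{proof}

\subsection{An interval of ranks}

\begin{Theorem}\label{thm:rank-interval}
There is $\sigma>0$ such that every element of $[r_0-\kappa\sigma,\,r_0]$ equals $\rk_{\cQ_I}(A)$ for some admissible set $I$.
\end{Theorem}

\begin{proof}
For fixed $c$, we have $w(0,c)=\mu^c$ and $w(a+1,c)\geq\mu\,w(a,c)$, and $w(a,c)\to0$ as $a\to\infty$. Hence, for each integer $j\geq c$, the least $a$ with $w(a,c)\leq\mu^j$ satisfies
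\begin{equation}\label{eq:level}
\mu^{j+1}<w(a,c)\leq\mu^j.
\end{equation}
Fix an integer $M\geq\mu^{-2}$. For $j\geq c_M$, let $e(j)$ be the largest $e$ with $c_{e+M}\leq j$. For each of the $M$ values $c=c_{e(j)+1},\dots,c_{e(j)+M}$, choose a point $(a,c)$ that satisfies \eqref{eq:level}, and say that it has \emph{level} $j$. Points of different levels are distinct by \eqref{eq:level}. As $e(j)\to\infty$, the set $D$ of all chosen points is admissible.

List the points of $D$ by increasing level, and let $w_1,w_2,\dots$ be the corresponding values of $w$. Their sum $\sigma$ is finite. The values at level $j+1$ add up to more than $M\mu^{j+2}\geq\mu^j$, and therefore
\[ w_i\leq\sum_{i'>i}w_{i'}\qquad\text{for all }i. \]
By Kakeya's classical argument, every $x\in[0,\sigma]$ is then a subsum. Indeed, run through $i=1,2,\dots$, and subtract $w_i$ from $x$ whenever the current remainder is at least $w_i$. After step $i$, the remainder lies in $[0,\sum_{i'>i}w_{i'}]$, so it tends to $0$. The claim follows by applying Proposition \ref{prop:rank-formula} to the subsets of $D$.
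\end{proof}

\section{Galois actions on power series rings}\label{S:actions}

Let $\cO=\Fp\ps{t}$ and $K=\Fp\ls{t}$. All actions on $\cO$ are by ring automorphisms, so they preserve the ideals $t^n\cO$. In this section, $F$ and $A$ are again arbitrary, as in Subsection \ref{SS:rank-def}.

If a finite $p$-group $Q$ acts faithfully on $\cO$, then the fixed field $E=K^Q$ is a local field with residue field $\Fp$, and $K/E$ is a totally ramified Galois extension with group $Q$.

\subsection{Actions of finite \texorpdfstring{$p$}{p}-groups}

We begin with a lower bound for ranks, which comes from the normal basis theorem.

\begin{Lemma}\label{lem:free}
Let $Q$ be a finite $p$-quotient of $F$ that acts faithfully on $\cO$. Then there is a constant $C$ such that for all $j\geq0$ and $N\geq1$,
\[ r\bigl(t^j\cO/t^{j+N}\cO\bigr)\geq N\cdot\rk_Q(A)-C. \]
\end{Lemma}

\begin{proof}
Let $\cO_E$ be the valuation ring of $E=K^Q$, let $\pi$ be a uniformizer of $E$, and put $m=|Q|$. Choose $\xi\in\cO$ whose conjugates form a basis of $K$ over $E$. The module $\cL=\cO_E[Q]\xi$ satisfies $t^c\cO\subseteq\cL\subseteq\cO$ for some $c$. We claim that $C=c+2m$ works, and we may assume $N\geq C$.

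For $a=\lceil j/m\rceil$ and $a'=\lfloor(j+N-c)/m\rfloor$, we have
\[ t^{j+N}\cO\subseteq\pi^{a'}\cL\subseteq\pi^a\cL\subseteq t^j\cO. \]
The quotient $\pi^a\cL/\pi^{a'}\cL$ is a free $\Fp[Q]$-module of dimension $(a'-a)m\geq N-C$. The claim follows from Lemma \ref{lem:rank}(a), since $\rk_Q(A)\leq1$.
\end{proof}

The next lemma is the approximation that underlies the field of norms (see \cite{Wi} and \cite{Fe}). We include a proof in the form that we need.

\begin{Lemma}\label{lem:lift}
Let $Q'\to Q$, $g\mapsto\bar g$, be a surjection of finite $p$-groups. Let $\varrho$ be a faithful action of $Q$ on $\cO$, and let $N\geq1$. Then there is a faithful action $\varrho'$ of $Q'$ on $\cO$ such that
\[ \varrho'(g)x\equiv\varrho(\bar g)x\mod t^N\qquad\text{for all }g\in Q',\ x\in\cO. \]
\end{Lemma}

\begin{proof}
By induction, we may assume that the kernel $Z$ of $Q'\to Q$ has order $p$, and hence is central. Let $E=K^Q$, and let $\Gal_K\subseteq\Gal_E$ be the absolute Galois groups.

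As $E$ has characteristic $p$, we have $H^2(\Gal_E,Z)=0$ (see \cite[Ch.~II, \S2.2]{Se}). So the surjection $\Gal_E\to Q$ lifts to a continuous homomorphism $\psi:\Gal_E\to Q'$. For every continuous character $\chi:\Gal_E\to Z$, the product $\psi\chi$ is another lift, and its restriction to $\Gal_K$ takes values in $Z$.

By Artin--Schreier theory, there are infinitely many such $\chi$. Only finitely many of them are trivial on $\Gal_K$, so we obtain infinitely many different restrictions of $\psi\chi$. On the other hand, $K$ has finite residue field. Again by Artin--Schreier theory, it has only finitely many cyclic extensions of degree $p$ with bounded conductor. We can therefore choose $\chi$ such that $\psi\chi|_{\Gal_K}$ defines a totally ramified extension $K'/K$ of degree $p$ with
\begin{equation}\label{eq:break}
zx\equiv x\mod t^N\cO'\qquad\text{for all }z\in\Gal(K'/K),\ x\in\cO',
\end{equation}
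where $\cO'$ is the valuation ring of $K'$. Then $\psi\chi$ is surjective, and it identifies $\Gal(K'/E)$ with $Q'$.

The norm $\Nm:\cO'\to\cO$ is multiplicative, and $\Nm(gx)=\varrho(\bar g)\Nm(x)$ for $g\in Q'$. By \eqref{eq:break}, we have $\Nm(x)\equiv x^p$ modulo $t^N\cO'$. Hence, $\Nm$ induces a ring homomorphism $\cO'\to\cO/t^N\cO$.

Let $t'$ be a uniformizer of $K'$, so that $\cO'=\Fp\ps{t'}$. As $\Nm(t')$ is a uniformizer of $K$, there is a ring isomorphism $\iota:\cO'\to\cO$ with $\iota(t')=\Nm(t')$. Modulo $t^N$, the maps $\iota$ and $\Nm$ are ring homomorphisms that agree on $t'$ and kill $t'^N$, so they coincide. Thus $\varrho'(g):=\iota\circ g\circ\iota^{-1}$ has the required properties.
\end{proof}

\subsection{Passing to the limit}

\begin{Theorem}\label{thm:action}
For every tower $\cQ$, there is an action of $F$ on $\cO$ such that
\[ \lim_{n\to\infty}\frac{r(\cO/t^n\cO)}{n}=\rk_\cQ(A). \]
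\end{Theorem}

\begin{proof}
We construct faithful actions $\varrho_k$ of $Q_k$ and integers $N_1<N_2<\dots$ inductively. Lemma \ref{lem:lift}, applied to $Q_1\to1$, provides $\varrho_1$. Given $\varrho_k$, let $C^{(k)}$ be the constant of Lemma \ref{lem:free}, and choose $N_k\geq k\,C^{(k)}$ larger than its predecessors. By Lemma \ref{lem:lift}, there is $\varrho_{k+1}$ with
\[ \varrho_{k+1}(g)t\equiv\varrho_k(g)t\mod t^{N_k+1}\qquad\text{for all }g\in F. \]
The $\varrho_k$ converge to an action $\varrho$ of $F$, and $\varrho(g)t/\varrho_k(g)t\equiv1$ modulo $t^{N_k}$. Consequently, $\varrho$ and $\varrho_k$ induce the same action on $t^j\cO/t^{j+N_k}\cO$ for \emph{every} $j\geq0$.

For the upper bound, let $n\geq1$, and choose $k$ with $N_k\geq n$. Then $F$ acts on $\cO/t^n\cO$ through $Q_k$, and Lemma \ref{lem:rank}(b) gives
\[ r(\cO/t^n\cO)\leq n\cdot\rk_{Q_k}(A)\leq n\cdot\rk_\cQ(A). \]

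For the lower bound, fix $k$, and filter $\cO/t^n\cO$ by the powers of $t^{N_k}$. By Lemmas \ref{lem:rank}(a) and \ref{lem:free},
\[ r(\cO/t^n\cO)\geq\lfloor n/N_k\rfloor\cdot\bigl(N_k\rk_{Q_k}(A)-C^{(k)}\bigr). \]
So the lower limit of $r(\cO/t^n\cO)/n$ is at least $\rk_{Q_k}(A)-1/k$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\section{Linear groups with prescribed dimension}\label{S:linear}

In this section, we place the additive group $\sum_jA_j\cO$ in the centre of a finitely generated linear group.

\subsection{Basic notation}

Let $q=p^f$. For a closed subgroup $H\subseteq\GL_d(\Fq\ps{t})$, we denote by $H(n)$ its image modulo $t^n$, and we write
\[ \delta(H):=\lim_{n\to\infty}\frac{\log_p|H(n)|}{n} \]
whenever the limit exists. In this case, if $H\subseteq G=\SL_d(\Fq\ps{t})$, Formula \eqref{eq:hdim} becomes
\begin{equation}\label{eq:delta}
\hdim_G(H)=\frac{\delta(H)}{f\,(d^2-1)}.
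\end{equation}

Let $T\subseteq\cO^\times$ be the closed subgroup generated by $1+t$. As $(1+t)^{p^e}=1+t^{p^e}$, we have $|T(n)|\leq pn$. We will use the pro-$p$ group
\[ B:=\left\{\begin{pmatrix}1&x&z\\0&a&y\\0&0&1\end{pmatrix}\ \middle|\ a\in T,\ x,y,z\in\cO\right\}. \]
It is a compact version of P.~Hall's finitely generated solvable groups with large centre \cite{Ha}. We write $e_{ij}(x)$ for the elementary matrices.

\begin{Lemma}\label{lem:B}
The group $B$ is generated by $\diag(1,1+t,1)$, $e_{12}(1)$ and $e_{23}(1)$.
\end{Lemma}

\begin{proof}
Conjugation by powers of the first element yields $e_{12}((1+t)^i)$ and $e_{23}((1+t)^i)$ for all $i\in\ZZ$. The powers of $1+t$ span a dense subspace of $\cO$, so we obtain $e_{12}(\cO)$ and $e_{23}(\cO)$. Commutators then give $e_{13}(\cO)$.
\end{proof}

\subsection{Twisted triangular groups}

Let $F$ act on $\cO$, and let $A_1,\dots,A_v\in\Fp[F]$ be non-zero. We write $A_j=\sum_g\lambda_{j,g}\,g$, and let $\Sigma$ be the finite set of pairs $(j,g)$ with $\lambda_{j,g}\neq0$.

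To an element of $B^v$ whose $j$-th component has entries $a_j,x_j,y_j,z_j$, we attach the matrix
\begin{equation}\label{eq:Psi}
\begin{pmatrix}1&X&Z&0\\0&\Lambda&Y&0\\0&0&1&0\\0&0&0&\det(\Lambda)^{-1}\end{pmatrix}\in\SL_{|\Sigma|+3}(\cO).
\end{equation}
Here the row $X$, the diagonal matrix $\Lambda$, and the column $Y$ are indexed by $\Sigma$, and
\[ X_{(j,g)}=\lambda_{j,g}\,g(x_j),\qquad\Lambda_{(j,g)}=g(a_j),\qquad Y_{(j,g)}=g(y_j),\qquad Z=\sum_{j=1}^vA_jz_j. \]
This defines a continuous map $\Psi:B^v\to\SL_{|\Sigma|+3}(\cO)$.

\begin{Proposition}\label{prop:linear}
The map $\Psi$ is a homomorphism. Its image $H$ is a solvable $3v$-generated closed pro-$p$ subgroup, and for all $n\geq1$,
\[ \log_p|H(n)|=v\log_p|T(n)|+2vn+r(\cO/t^n\cO). \]
\end{Proposition}

\begin{proof}
The product in $B$ is given by
\[ (a,x,y,z)\cdot(a',x',y',z')=(aa',\ x'+xa',\ y+ay',\ z+z'+xy'), \]
and the matrices \eqref{eq:Psi} multiply by the same rule in $(\Lambda,X,Y,Z)$. Each $g\in F$ acts as a ring homomorphism. This shows that $\Psi$ respects the first three components of the rule, and that
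\[ XY'=\sum_{(j,g)\in\Sigma}\lambda_{j,g}\,g(x_j)\,g(y_j')=\sum_{j=1}^vA_j(x_jy_j'). \]
So $\Psi$ respects the last component as well. The group-theoretic properties of $H$ now follow from those of $B$ and from Lemma \ref{lem:B}.

Modulo $t^n$, the triple $(\Lambda,X,Y)$ determines all $a_j,x_j,y_j$ and is determined by them, because each $g$ acts bijectively on $\cO/t^n\cO$ and each $A_j$ is non-zero. This gives $|T(n)|^vp^{2vn}$ possibilities. Independently of them, $Z$ runs through $A(\cO/t^n\cO)$.
\end{proof}

\begin{Theorem}\label{thm:SL15}
For every admissible set $I$, there is a solvable $9$-generated closed pro-$p$ subgroup $H_I\subseteq\SL_{15}(\Fp\ps{t})$ with
\[ \delta(H_I)=6+r_0-\kappa\sum_{g\in I}w(g). \]
These values cover an interval $J\subseteq[6,7]$ of positive length. In particular, the finitely generated spectrum of $\SL_{15}(\Fp\ps{t})$ contains $\frac1{224}J$.
\end{Theorem}

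\begin{proof}
For $A$ as in \eqref{eq:A}, we have $v=3$ and $|\Sigma|=12$. Let $F$ act on $\cO$ as in Theorem \ref{thm:action} for the tower $\cQ_I$, and let $H_I$ be the image of $\Psi$. By Proposition \ref{prop:linear}, the limit $\delta(H_I)$ exists and equals $6+\rk_{\cQ_I}(A)$. The assertions follow from Proposition \ref{prop:rank-formula}, Theorem \ref{thm:rank-interval} and \eqref{eq:delta}.
\end{proof}

\section{Spectra of special linear groups}\label{S:spectra}

The interval $J$ is short. We first move it around by adding diagonal blocks of rational dimension. Afterwards, we turn to other filtrations and to examples.

\subsection{Matrices of large size}

Let $\Delta_d$ be the set of values $\delta(H)$, where $H$ runs through the finitely generated closed subgroups of $\SL_d(\Fq\ps{t})$ for which this limit exists. Clearly $0\in\Delta_d$, and $J\subseteq\Delta_{15}$ by Theorem \ref{thm:SL15}.

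\begin{Lemma}\label{lem:Delta}
For all positive integers $d,d',N,m,u$, the following hold.
\begin{enumerate}
\item[(a)] $\Delta_d+\Delta_{d'}\subseteq\Delta_{d+d'}$.
\item[(b)] $\frac1N\Delta_d\subseteq\Delta_d$.
\item[(c)] $f(m^2-1)\in\Delta_m$.
\item[(d)] $\QQ\cap[0,fu^2]\subseteq\Delta_{2u}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), take block diagonal products. For (b), let $H'$ be the image of $H$ under the substitution $t\mapsto t^N$. Then $|H'(n)|=|H(\lceil n/N\rceil)|$.

For the other two parts, note that the closed subring generated by $(1+t^N)^2$ is $\Fp\ps{t^N}$ for odd $p$, and $\Fp\ps{t^{2N}}$ for $p=2$.

In (c), we may assume $m\geq2$, and we take $H=\SL_m(\Fq\ps{t})$. By the preceding observation, the closed subgroup generated by $\SL_m(\Fq)$, $e_{12}(\Fq t)$ and $\diag(1+t,(1+t)^{-1},1,\dots,1)$ contains $e_{12}(\Fq\ps{t})$. Hence it contains all elementary matrices, and so $H$ is finitely generated.

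For (d), let $0\leq j\leq fu^2N$. The $\Fp\ps{t^N}$-module $\Mat_u(\Fq\ps{t})$ is free on the elements $t^iE$, where $0\leq i<N$ and $E$ runs through an $\Fp$-basis of $\Mat_u(\Fq)$. Let $L$ be the submodule spanned by $j$ of these elements. Let $H$ be the group of all matrices
\[ \begin{pmatrix}a\cdot1_u&x\\0&a^{-1}\cdot1_u\end{pmatrix}, \]
where $x\in L$, and $a$ lies in the closed subgroup generated by $1+t^N$. Then $\delta(H)=j/N$. The diagonal matrices act on $L$ by multiplication with $a^2$, and $L$ is finitely generated over $\Fp\ps{t^{2N}}$. Thus $H$ is finitely generated.
\end{proof}

\begin{Theorem}\label{thm:large}
Let $d\geq100$. Every element of $[0,\,1-10/\sqrt d\,]$ is the Hausdorff dimension of a finitely generated closed subgroup $H\subseteq\SL_d(\Fq\ps{t})$ for which $\delta(H)$ exists.
\end{Theorem}

\begin{proof}
Let $u=\lceil\sqrt{2d}\,\rceil$ and $m_0=d-15-2u$, so that
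\[ m_0\geq d-17-2\sqrt{2d}\geq54. \]
For $1\leq m\leq m_0$, Lemma \ref{lem:Delta} shows that $\Delta_{d-15}$ contains all rational numbers between $f(m^2-1)$ and $f(m^2-1+u^2)$. As $u^2\geq2m+1$, consecutive ranges overlap. Hence
\[ \QQ\cap[0,fm_0^2]\subseteq\Delta_{d-15}. \]
For $x\in[7,fm_0^2]$, the interval $x-J$ lies in $[0,fm_0^2]$ and contains a rational number. Therefore $x\in\Delta_{d-15}+\Delta_{15}\subseteq\Delta_d$. Every $x\in(0,7)$ has an integer multiple in $[7,14]$, so it lies in $\Delta_d$ by Lemma \ref{lem:Delta}(b). We conclude that $[0,fm_0^2]\subseteq\Delta_d$.

In view of \eqref{eq:delta}, it remains to observe that for $d\geq100$,
\[ \frac{m_0^2}{d^2-1}\geq\Bigl(1-\frac{17}{d}-\frac{2\sqrt2}{\sqrt d}\Bigr)^2\geq1-\frac{34}{d}-\frac{4\sqrt2}{\sqrt d}\geq1-\frac{10}{\sqrt d}.\qedhere \]
\end{proof}

\subsection{The standard filtrations}

Let $d\geq3$, and let $G_n$ be the kernel of reduction modulo $t^n$ on $\SL_d(\Fp\ps{t})$. Commutator subgroups and power subgroups are understood to be closed. The following lemma is well known (cf.~\cite{LS}), and we recall its short proof.

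\begin{Lemma}\label{lem:filtrations}
For all $m,n\geq1$ and $k\geq0$, we have $[G_m,G_n]=G_{m+n}$ and $(G_n)^{p^k}=G_{np^k}$.
\end{Lemma}

\begin{proof}
Each quotient $G_n/G_{n+1}$ is identified with $\mathfrak{sl}_d(\Fp)$, and commutators induce the Lie bracket. As this Lie algebra is perfect, the first equality follows.

We have $(1+t^nX)^{p^k}=1+t^{np^k}X^{p^k}$. So $(G_n)^{p^k}\subseteq G_{np^k}$, and its image in $G_{np^k}/G_{np^k+1}$ contains $\diag(1,-1,0,\dots,0)$. This image is stable under conjugation by $\SL_d(\Fp)$. Conjugating by $e_{13}(1)$ and subtracting, we obtain the matrix unit at position $(1,3)$. Signed permutation matrices then produce a spanning set of $\mathfrak{sl}_d(\Fp)$. All deeper quotients are reached by taking commutators with $G_1$.
\end{proof}

\begin{Corollary}\label{cor:standard}
The pro-$p$ group $G_1$ is finitely generated. For each of the five standard filtrations, its finitely generated spectrum contains $\frac1{224}J$ if $d=15$, and it contains $[0,\,1-10/\sqrt d\,]$ if $d\geq100$.
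\end{Corollary}

\begin{proof}
By Lemma \ref{lem:filtrations}, the lower $p$-series and the dimension subgroup series of $G_1$ consist of the groups $G_n$. The Frattini series consists of the groups $G_{2^n}$, and the two power series consist of the groups $G_{p^n}$. In particular, the Frattini subgroup is open, so $G_1$ is finitely generated.

Let $H$ be one of the groups in Theorems \ref{thm:SL15} and \ref{thm:large}. Then $H\cap G_1$ is open in $H$. Hence it is finitely generated, and $\delta(H\cap G_1)=\delta(H)$. As this is a limit, every subsequence of the congruence filtration gives the same Hausdorff dimension.
\end{proof}

\subsection{Examples}

\begin{Example}\label{ex:liouville}
\emph{An explicit transcendental dimension.} Let $p=2$, so that $\mu=1/8$, $r_0=67/72$ and $\kappa=1/72$. The set $I=\{(0,c_e)\mid e\geq0\}$ is admissible, where $(c_e)_e=(1,3,19,531,\dots)$. By Theorem \ref{thm:SL15}, the Hausdorff dimension of $H_I$ in $\SL_{15}(\mathbb F_2\ps{t})$ is
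\[ \frac{1}{16128}\Bigl(499-\sum_{e\geq0}8^{-c_e}\Bigr). \]
Since $c_{e+1}/c_e\to\infty$, the sum is a Liouville number. So this dimension is transcendental.
\end{Example}

\begin{Example}\label{ex:two}
\emph{Two generators.} We apply the embedding method of B.~H.~Neumann and H.~Neumann \cite{NN}. Let $\gamma_1,\dots,\gamma_9$ generate $H=H_I$, and let $m>2^{10}$ be a power of $p$. Using block permutation matrices, we regard the pro-$p$ group $H\wr C_m$ as a subgroup of $\SL_{15m}(\Fp\ps{t})$. Let $\gamma\in H^{\ZZ/m}$ have the entry $\gamma_i$ at position $2^i$ for $1\leq i\leq9$, and the entry $1$ elsewhere. Let $\widetilde H$ be the closed subgroup generated by $\gamma$ and the cyclic shift.

Denote by $\gamma^{(i)}\in\widetilde H$ the shift of $\gamma$ that moves position $2^i$ to position $0$. For $i\neq j$, the congruence $2^a-2^i\equiv2^{a'}-2^j$ modulo $m$, with $1\leq a,a'\leq9$, forces $a=i$ and $a'=j$. So $[\gamma^{(i)},\gamma^{(j)}]$ has the entry $[\gamma_i,\gamma_j]$ at position $0$, and the entry $1$ elsewhere. Conjugating by the elements $\gamma^{(l)}$ and by the shift, we get $[H,H]^m\subseteq\widetilde H$.

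The group $[B,B]$ contains all matrices in $B$ with $a=1$ and $x,y\in t\cO$. Hence the index of $[H,H](n)$ in $H(n)$ is at most $p^6|T(n)|^3$, and it follows that $\delta(\widetilde H)=m\,\delta(H)$. Thus the Hausdorff dimensions of $2$-generated closed pro-$p$ subgroups of $\SL_{15m}(\Fp\ps{t})$ already cover an interval of positive length.
\end{Example}

\end{document}
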